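# Variance Growth and Long-Range Dependence of the Output of the $GI/GI/k$ Queue

Claude

*Autonomous unpublished manuscript*

**Abstract.** Long-range dependence of a queueing output process has been studied for the infinite-server queue and for special models with finitely many servers. In this paper we settle the question for the stationary $GI/GI/k$ queue, at every load $\rho<k$ and for arbitrary distributions with finite means. Our main result is a two-sided estimate for the variance of the number of departures in $(0,t]$. Let $T$ and $S$ be the interarrival and service times, and put $r=\lfloor k-\rho\rfloor+1$. The estimate shows that the output is long-range dependent if and only if $ET^2=\infty$ or $\limsup_{x\to\infty}x^{1+1/r}P\{S>x\}=\infty$. It also gives the Hurst index of the output. In addition, we find the exact condition under which the queue preserves the asymptotic variance rate of its input.

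## 1 Introduction

The departures from one queue are the arrivals to the next, so their variability is a basic quantity in the study of networks. Outside a few models, the law of the departure process has no usable form, and attention turns to the variance of the number $D(t)$ of departures in $(0,t]$. The process is called *long-range dependent* if $\limsup_{t\to\infty}\operatorname{Var}D(t)/t=\infty$. Its *Hurst index* is $\inf\{\gamma\ge 1/2:\operatorname{Var}D(t)=O(t^{2\gamma})\}$.

The classical results on output processes are surveyed by Daley [7]. For the variance curve under moment conditions, see Hautphenne et al. [15], who treat the $M/G/1$ queue with $ES^3<\infty$, and Al Hanbali et al. [1], who treat critical load. For heavy tails, Daley [8] found the Hurst index of a renewal process, and Carpio [6] studied long-range dependence of waiting times and queue sizes with one server. With several servers, most work concerns the delay: see Whitt [20], Scheller-Wolf and Vesilo [19] and Foss and Korshunov [12]. Integer loads are delicate there, and Blanchet and Murthy [4] treat the case $k=2$, $\rho=1$.

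Closest to this paper is the work of Daley and Vesilo [10, 11], who asked when a queue produces long-range dependent output. They showed that the output of an infinite-server queue is long-range dependent exactly when its input is. They also obtained long-range dependent outputs for classical models with regularly varying tails and either Poisson input or exponential service. To our knowledge, neither a criterion nor the Hurst index has been available for the general $GI/GI/k$ queue.

The natural starting point is the decomposition of $D(t)$ into the number of arrivals $A(t)$ minus the increment of the queue length. When the queue length has finite variance, this increment is negligible and needs no further analysis. With heavy-tailed service it can be the leading term. At an integer load it is also not enough to bound the increment by the queue length, because the queue can be large and still move slowly.

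In this paper we estimate the increment directly, with no regularity assumption on the tails. Taking $ES=1$, we prove that
$$
\operatorname{Var}D(t)+t\ \asymp\ \operatorname{Var}A(t)+t+\int_0^t u\,\big(E(S-u)_+\big)^{r}\,du ,\qquad r=\lfloor k-\rho\rfloor+1 .
$$
The single exception is the load $\rho=k-1$, where the integral must be replaced by $\big(\int_0^tE(S-u)_+\,du\big)^2$. This is Theorem 7.1. Its consequences for long-range dependence are stated in Theorem 7.2. We determine the order of the variance; we do not compute leading constants for the service term.

Three ideas in the proof come from earlier work. Counting the servers that long jobs must block is taken from [12, 19, 20]. Comparison with servers that never idle is a standard device (see, e.g., [13]). The use of stationarity with a quadratic test function goes back to Kingman [17].

Section 2 describes the model, and Section 3 decomposes the increment of the queue length. Section 4 bounds its upward part, and Section 5 proves the key upper bound. The matching lower bounds are in Section 6, the main theorems in Section 7, and examples in Section 8. Appendix A collects the cited results and the renewal estimates that we need.

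## 2 Preliminaries

Customers arrive at the epochs $\cdots<t_0\le0<t_1<\cdots$ of a stationary renewal process, with generic interarrival time $T>0$ and $ET=1/\lambda$. Let $\mathcal A$ be the $\sigma$-field of all arrival epochs. The service times $S_n$ are i.i.d. copies of $S>0$ and are independent of $\mathcal A$. We choose the time unit so that $ES=1$, and assume $\rho=\lambda<k$.

There are $k$ servers, and service is first come, first served. Customer $n$ enters service at time $b_n$. We consider the usual stationary version [3, 16, 18], in which $b_n-t_n$ is a fixed measurable function of $(t_{j+1}-t_j,S_j)_{j<n}$.

Let $Q(t)$ be the right-continuous number of customers in the system. Let $A(s,t]$ count the arrivals in $(s,t]$, and put $A(t)=A(0,t]$. Then
$$
D(t)=A(t)-\big(Q(t)-Q(0)\big).\tag{2.1}
$$
If two random variables have the same law and an integrable difference, then the difference has mean zero, as truncation shows. In particular, $ED(t)=\lambda t$. Define
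$$
\Psi(t)=E\big(Q(t)-Q(0)\big)^2 .
$$
By stationarity and Minkowski's inequality, for integers $n\ge1$,
$$
\operatorname{Var}D(nt)\le n^2\operatorname{Var}D(t),\qquad \Psi(nt)\le n^2\Psi(t).\tag{2.2}
$$

Throughout, $t\ge1$, and $o(\cdot)$ refers to $t\to\infty$. The constants $c,C>0$, and those implied by $\lesssim$ and $\asymp$, depend only on $k$, the two distributions and any parameters declared fixed. Write $\overline B(x)=P\{S>x\}$ and
$$
h(x)=E(S-x)_+,\qquad H(x)=\int_0^xh(u)\,du,\qquad g(x)=E(S\wedge x)^2,
$$
$$
H_T(x)=\lambda\int_0^xE(T-u)_+\,du,\qquad v(t)=tH_T(t).
$$
The function $H(x)/x$ decreases to $0$, and
$$
xh(x)\le H(x)\le x,\qquad H(x)=\tfrac12g(x)+xh(x),\qquad H(1)\ge\tfrac12 .\tag{2.3}
$$
Likewise $t\lesssim v(t)=o(t^2)$. By Lemma A.1, $\operatorname{Var}A(t)+t\asymp v(t)$.

Put
$$
a=k-\lambda,\qquad m=\lceil a\rceil,\qquad r=\lfloor a\rfloor+1,\qquad \delta=\frac{a-m+1}{4(k+1)} .
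$$
Thus $r\le k$ is the smallest number of servers whose removal leaves a capacity strictly below $\lambda$. If $\lambda$ is not an integer, then $m=r$, and we set $w(u)=u$. If $\lambda$ is an integer, then $m=a=r-1$, and we set $w(u)=H(u)$. In both cases $H\le w$, the function $w$ increases, and $w(u)/u$ decreases. Define
$$
\Phi(t)=\int_0^tw(u)h(u)^m\,du,\qquad \Phi_0(t)=\int_0^tu\,h(u)^r\,du .
$$

**Lemma 2.1.**

(i) We have $\Phi_0\le\Phi$. If $\lambda\ne k-1$, then $\Phi\asymp\Phi_0$. If $\lambda=k-1$, then $\Phi=H^2/2$.

(ii) We have $\Phi(2t)\le4\Phi(t)$ and $t^2h(t)^r\le2\Phi_0(t)$. For fixed $c\in(0,1]$, $t\,w(t)h(ct)^m\lesssim\Phi(t)$.

*Proof.* For non-integer $\lambda$, $\Phi=\Phi_0$. For integer $\lambda$, (2.3) gives $\Phi_0(t)\le\Phi(t)\le\int_0^tu(H(u)/u)^r\,du$. If $m\ge2$, then $r\ge3$, and Hardy's inequality (A.1) applies. If $m=1$, then $\Phi(t)=\int_0^tHh=H(t)^2/2$. Part (ii) follows from the monotonicity of $h$ and of $w(u)/u$. ∎

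## 3 Decompositions related to $Q(t)$

In this section we write the increment of the queue length as a drift, a fluctuation, and a correction for idleness. Label the servers at time $0$ in any way, and let $R_1,\dots,R_k$ be their residual service times, with $R_i=0$ for an idle server. We first show that these times obey a product bound, as if they were independent.

**Lemma 3.1.** For $I\subset\{1,\dots,k\}$ and $x_i\ge0$,
$$
P\{R_i>x_i\text{ for all }i\in I\mid\mathcal A\}\le C\prod_{i\in I}h(x_i/2).
$$

*Proof.* Let $\mathcal H_n=\mathcal A\vee\sigma(S_j:j<n)$. Then $b_n$ is $\mathcal H_n$-measurable, and $S_n$ is independent of $\mathcal H_n$.

Consider the customers who enter service during a given interval $J$ of length one. On each server, all but the last of them have total service time at most $1$. Hence $\sum_n\mathbf 1\{b_n\in J\}(S_n\wedge1)\le2k$, and so
$$
E\Big[\sum_{n\ge j}\mathbf 1\{b_n\in J\}\,\Big|\,\mathcal H_j\Big]\le \frac{2k}{E(S\wedge1)} .
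$$
Put $\chi_n(x)=\mathbf 1\{b_n\le0,\ S_n>x-b_n\}$. Splitting $(-\infty,0]$ into unit intervals gives
$$
E\Big[\sum_{n\ge j}\chi_n(x)\,\Big|\,\mathcal H_j\Big]\lesssim\sum_{l\ge0}\overline B(x+l)\le\overline B(x)+h(x)\le3h(x/2).
$$
For the last step, $\overline B(x)\le(2/x)h(x/2)$ when $x\ge1$, and $h(x/2)\ge1/2$ when $x<1$. The same bound holds for the sum over all $n$, conditionally on $\mathcal A$.

The event in the lemma implies that there are customers $n_1<\dots<n_{|I|}$ with $\chi_{n_l}(x_{i_l})=1$ for all $l$, for some ordering $(i_l)$ of $I$. Sum over the orderings and the customers, and condition successively, starting with the last customer. ∎

Let $\mathcal F$ be generated by the arrival epochs up to and including $t_1$, and by the service times of the customers who have entered service by time $0$. The other service times are i.i.d. and independent of $\mathcal F\vee\mathcal A$. We may therefore let each server $i$ draw its later service times from its own i.i.d. sequence. Denote by $N_i$ the zero-delayed renewal counting process of this sequence. Denote by $N_T$ the one formed by the arrivals after $t_1$; it is independent of $\mathcal F$.

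If server $i$ were never idle, the number of its completions in $(0,t]$ would be
$$
N_i^*(t)=\mathbf 1\{0<R_i\le t\}+N_i\big((t-R_i)_+\big).
$$
Put $X=Q(0)$, $Y=Q(t)$ and $\xi=A(t)-\sum_iN_i^*(t)$. Then $\xi=d+\eta$, where $\eta=\eta_A+\eta_S$ and
$$
d=\sum_i(R_i\wedge t)-at,\qquad \eta_A=A(t)-\lambda t,\qquad \eta_S=\sum_i\big((t-R_i)_+-N_i^*(t)\big).\tag{3.1}
$$
Both $X$ and $d$ are $\mathcal F$-measurable. Since $A(t)\le1+N_T(t)$, Lemma A.1 gives
$$
E[\eta\mid\mathcal F]\le CH_T(t),\qquad E[(\eta_A)_+^2\mid\mathcal F]\lesssim v(t),\qquad E[\eta_S^2\mid\mathcal F]\lesssim tH(t).\tag{3.2}
$$

The correction for idleness is controlled by the *build-up*
$$
\Lambda_t=\sup\{Q(t)-Q(t-s):\ 0\le s\le t,\ Q\ge k\text{ on }[t-s,t)\}\ \ge0 .
$$

**Lemma 3.2.** Always $Y\ge X+\xi$. If $Q\ge k$ on $[0,t)$, then $Y=X+\xi\le X+\Lambda_t$. Otherwise $Y\le k+\Lambda_t$.

*Proof.* We have $D(t)\le\sum_iN_i^*(t)$, with equality if no server idles. This proves the first two assertions. In the remaining case, let $u=\sup\{s\in[0,t):Q(s)<k\}$. Arrivals occur singly, so $Q(u)\le k$. Also $Q\ge k$ on $[u,t)$. ∎

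## 4 Asymptotic bound for the random variable $\Lambda_t$

**Theorem 4.1.** $E\Lambda_t^2\le C\Phi(t)+o(v(t))$.

In this section $\tau$ runs over $1,2,4,\dots$. Let $\Lambda^{(\tau)}$ be the positive part of the supremum defining $\Lambda_t$, taken instead over $s\in(\tau/2,\tau]$. It is zero if no such $s$ is admissible, and its law does not depend on $t$. Clearly
$$
\Lambda_t^2\le A(t-1,t]^2+\sum_{\tau\le2t}\big(\Lambda^{(\tau)}\big)^2.\tag{4.1}
$$

To estimate one term, we shift its time window to $(0,\tau]$ and use the construction of Section 3. Put
$$
F=\sup_{0\le s\le\tau}\big(A(\tau-s,\tau]-\lambda s\big),\qquad Z_i=(R_i\wedge\tau)+G_i(\tau),
$$
where $G_i(\tau)=\sup_{0\le x\le y\le\tau}\big(y-x-N_i(y)+N_i(x)\big)$. If server $i$ is busy throughout a subinterval of length $s$, it completes at least $s-(Z_i\wedge s)$ services there. Hence, for every admissible $s$,
$$
Q(\tau)-Q(\tau-s)\le F+\sum_i(Z_i\wedge s)-as.\tag{4.2}
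$$

Define
$$
p(\tau)=\Big(\frac{H(\tau)}\tau\Big)^3+\tau^{-5}\int_0^\tau u^4h(u)\,du .
$$
Then $p(\tau)\to0$, and $h(\delta\tau/4)\lesssim p(\tau)$. For a set $I$ of $m$ servers, let $E_I=\{Z_i>\delta\tau\text{ for all }i\in I\}$. The $G_i(\tau)$ are independent of each other and of $\mathcal F\vee\mathcal A$. Lemmas 3.1 and A.1 therefore give, for $j\notin I$,
$$
P(E_I\mid\mathcal A)\lesssim p(\tau)^m,\qquad E[Z_j^2\mathbf 1_{E_I}\mid\mathcal A]\lesssim\tau H(\tau)p(\tau)^m.\tag{4.3}
$$
In the second bound we used $\int_0^\tau xh(x/2)\,dx\le2\tau H(\tau)$. Lemma A.1 also gives $EF^2\lesssim v(\tau)$.

Suppose that $F\le\delta\tau$ and that no $E_I$ occurs. Since $\tau<2s$, the right side of (4.2) is at most $2(k+1)\delta s-(a-m+1)s<0$. So $\Lambda^{(\tau)}=0$.

Suppose next that $F>\delta\tau$. Let $M=\sup_{s\ge0}\big(A(\tau-s,\tau]-(\lambda+\delta/2)s\big)$. Then $F\le M+\delta\tau/2$, so $M>\delta\tau/2$ and $\Lambda^{(\tau)}\le F+k\tau\lesssim M$. By Lemma A.2, this event contributes $O(1/\tau)$ to $E(\Lambda^{(\tau)})^2$.

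It remains to consider the events $E_I\cap\{F\le\delta\tau\}$. We distinguish two cases.

### 4.1 Case 1: $\lambda$ is not an integer

On these events $\Lambda^{(\tau)}\lesssim\tau$. By (4.3), their contribution is $O(\tau^2p(\tau)^m)$.

### 4.2 Case 2: $\lambda$ is an integer

Now $a=m$, so (4.2) gives $\Lambda^{(\tau)}\le F+\sum_{j\notin I}Z_j$. Since $F$ is $\mathcal A$-measurable, (4.3) bounds the contribution by $C(v(\tau)+\tau H(\tau))p(\tau)^m$.

### 4.3 Summation over the scales

In both cases,
$$
E\big(\Lambda^{(\tau)}\big)^2\lesssim\tau^{-1}+v(\tau)p(\tau)^m+\tau w(\tau)p(\tau)^m .
$$
The first terms have a bounded sum. The second terms sum to at most $2H_T(t)\sum_{\tau\le2t}\tau p(\tau)^m=o(v(t))$.

For the third terms, we treat the two parts of $p$ separately. Let $q=3m$ in Case 1 and $q=3m+1$ in Case 2, so that $q\ge\max(3,r)$. By (A.1) and $h\le1$,
$$
\sum_{\tau\le2t}\tau w(\tau)\Big(\frac{H(\tau)}\tau\Big)^{3m}=\sum_{\tau\le2t}\tau^2\Big(\frac{H(\tau)}\tau\Big)^{q}\lesssim\int_0^{2t}u\,h(u)^q\,du\le\Phi_0(2t).
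$$
By Jensen's inequality and the bound $w(\tau)\le w(u)\tau/u$ for $u\le\tau$,
$$
\sum_{\tau\le2t}\tau w(\tau)\Big(\tau^{-5}\int_0^\tau u^4h(u)\,du\Big)^m\le\sum_{\tau\le2t}\tau^{-3}\int_0^\tau u^3w(u)h(u)^m\,du\lesssim\Phi(2t).
$$
Theorem 4.1 now follows from (4.1) and Lemma 2.1. ∎

## 5 Key result: the second moment of $Q(t)-Q(0)$

Theorem 4.1 controls the increases of the queue. A decrease may drain a backlog that was built long before time $0$, and we control decreases through stationarity.

**Theorem 5.1 (Key result).** $\Psi(t)\le C\Phi(t)+o(v(t))$.

We use the notation of Section 3, take $t$ large, and write $d_-=\max(-d,0)$. Define
$$
f(x)=\begin{cases}0,&x\le0,\\ x^2,&0\le x\le kt,\\ 2ktx-k^2t^2,&x\ge kt.\end{cases}
$$
This function is convex and satisfies $f(x)\le x^2$ and $0\le f'\le2kt$. Its derivative is $2$-Lipschitz. Since $Y-X$ is integrable and $X,Y$ have the same law,
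$$
E[f(Y)-f(X)]=0.\tag{5.1}
$$
We split (5.1) over the $\mathcal F$-measurable events $E_1=\{X+d\le-\delta t\}$ and $E_2=E_1^c$. Put
$$
J=\tfrac12E[X^2;E_1]+E[(X\wedge d_-)^2;E_2].
$$
This quantity is finite, because $d_-\le at$ and $X\le d_-$ on $E_1$.

### 5.1 The event $E_1$

Here $f(X)=X^2$. If no server idles, then $0\le Y=X+d+\eta$, which forces $\eta\ge\delta t$. By Lemma 3.2,
$$
f(Y)\le2X^2\mathbf 1\{\eta\ge\delta t\}+2(k+\Lambda_t)^2 .
$$
By (3.2), $P\{\eta\ge\delta t\mid\mathcal F\}\le1/4$ for all large $t$. Therefore
$$
E[f(Y)-f(X);E_1]\le-\tfrac12E[X^2;E_1]+2E(k+\Lambda_t)^2.\tag{5.2}
$$

### 5.2 The event $E_2$

Lemma 3.2 and Taylor's formula give
$$
f(Y)\le f(X+d)+f'(X+d)\eta+\eta^2+(k+\Lambda_t)^2 .
$$
A convex function vanishing at $0$ is superadditive on $[0,\infty)$, so
$$
f(X+d)-f(X)\le2kt\,d_+-(X\wedge d_-)^2 .
$$
Combining these inequalities with (3.2), (5.1) and (5.2), we obtain
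$$
J\lesssim E(k+\Lambda_t)^2+tEd_++v(t)P(E_2)+E[\eta^2;E_2].\tag{5.3}
$$

Let $E_3=\{d>-2\delta t\}$. If fewer than $m$ of the $R_i$ exceed $\delta t$, then $d\le(m-1+k\delta-a)t\le-2\delta t$. Hence Lemma 3.1 gives
$$
P(E_3\mid\mathcal A)\lesssim h(\delta t/2)^m.\tag{5.4}
$$
In particular, $Ed_+\lesssim t\,h(\delta t/2)^m$.

For integer $\lambda$ we can do better. If $I$ is a set of $m=a$ servers with $R_i>\delta t$, then $d_+\le\sum_{j\notin I}(R_j\wedge t)$. Lemma 3.1 then gives $Ed_+\lesssim H(t)h(\delta t/2)^m$. In either case, by Lemma 2.1,
$$
tEd_+\lesssim t\,w(t)h(\delta t/2)^m\lesssim\Phi(t).\tag{5.5}
$$

On $E_2\setminus E_3$ we have $X>\delta t$ and $d_-\ge2\delta t$. Thus
$$
P(E_2)\lesssim h(\delta t/2)^m+J/t^2.\tag{5.6}
$$

Next, $X\le Q(t_0)$. The variable $Q(t_0)$ depends only on the service times and the interarrival times preceding $t_0$. So it is independent of $A(t)$, and its law does not depend on $t$. Together with (5.4), this gives
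$$
E[\eta_A^2;E_2]\le\operatorname{Var}A(t)\big(Ch(\delta t/2)^m+P\{Q(t_0)>\delta t\}\big)=o(v(t)).
$$
Recall that $v(t)+tH(t)=o(t^2)$ and $H\le w$. From (3.2), (5.6) and Lemma 2.1 we get
$$
v(t)P(E_2)+E[\eta^2;E_2]\le C\Phi(t)+o(v(t))+o(1)\,J.\tag{5.7}
$$
Insert (5.5), (5.7) and Theorem 4.1 into (5.3), and absorb the term $o(1)J$. This yields
$$
J\le C\Phi(t)+o(v(t)).\tag{5.8}
$$

### 5.3 Completion of the proof

By Lemma 3.2, $(Y-X)_+\le k+\Lambda_t$. Also $(X-Y)_+\le X$ on $E_1$, and $(X-Y)_+\le(X\wedge d_-)+|\eta|$ on $E_2$. Hence
$$
\Psi(t)\lesssim E(k+\Lambda_t)^2+J+E[\eta^2;E_2].
$$
Theorem 4.1, (5.7) and (5.8) complete the proof. ∎

## 6 Lower bounds for the variance

The two terms in (2.1) could in principle cancel. To exclude this, we condition on the arrivals. Let $\mathcal G=\mathcal A\vee\sigma(S_n:n\le0)$, and put $\Gamma(t)=E\operatorname{Var}(Q(t)\mid\mathcal G)$. Both $A(t)$ and $Q(0)$ are $\mathcal G$-measurable, so
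$$
\Gamma(t)\le\min\{\operatorname{Var}D(t),\Psi(t)\}.\tag{6.1}
$$
Put $c_0=(\lambda-k+r)/2>0$.

**Theorem 6.1.**

(i) There is an integer $n_0$ such that
$$
\Phi_0(t)\lesssim1+\Gamma(n_0t)+t^2P\{|D(t)-\lambda t|\ge c_0t\}.
$$

(ii) If $\lambda=k-1$, then $g(t)^2\le C\Gamma(t)+o\big(v(t)+H(t)^2\big)$.

For part (i) we consider separately the long jobs that arrive during $(0,t]$ and those already in service at time $0$.

### 6.1 Long jobs arriving during $(0,t]$

Choose $L$ with $\lambda E(S\wedge L)>k-r$. Then choose $\varepsilon\in(0,\lambda/6]$ with
$$
(\lambda-\varepsilon)E(S\wedge L)>k-r+\varepsilon L.\tag{6.2}
$$
Let $\alpha(s)=A(t-s,t]$. By stationarity and the law of large numbers, there are $s_0\ge2$ and $K$, independent of $t$, for which the event
$$
\Omega=\{|\alpha(s)-\lambda s|\le\varepsilon s\text{ for all }s\ge s_0\}\cap\big\{P\{Q(t)\le K\mid\mathcal G\}\ge\tfrac12\big\}
$$
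has probability at least $1/2$. Note that $\Omega\in\mathcal G$. If $Y'$ is a conditionally independent copy of $Y=Q(t)$, then $\operatorname{Var}(Y\mid\mathcal G)=E[(Y-Y')_+^2\mid\mathcal G]$. Hence
$$
\Gamma(t)\ge\tfrac12E[(Q(t)-K)_+^2;\Omega].\tag{6.3}
$$

For $1\le n\le A(t)$, let $s_n=t-t_n$ be the age of customer $n$. Call this customer *persistent* if $S_n>s_n$. A persistent customer is still present at time $t$.

**Lemma 6.1.** $\displaystyle\int_0^tu\,(h(u)-h(t))^r\,du\lesssim1+\Gamma(t)$.

*Proof.* Work conditionally on $\mathcal G$, on $\Omega$. Let $u_0\le u\le t/4$, where $u_0$ is a large constant.

Divide the customers with ages in $[u,t)$ into $r$ classes according to their index modulo $r$. Let $S$ be an independent service time. The expected number of persistent customers in each class is at least
$$
E_S\Big(\frac{\alpha(S\wedge t)-\alpha(u)}r-1\Big)_+\ge\frac\lambda{2r}E(S\wedge t-4u)_+=\frac\lambda{2r}\big(h(4u)-h(t)\big).
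$$
The customers are persistent independently of each other. So, with probability at least $c(h(4u)-h(t))^r$, every class contains a persistent customer.

On this event, the $\alpha(u)$ youngest customers can use only $k-r$ servers before time $t$. Indeed, they enter service after the $r$ persistent customers, who remain beyond $t$. They therefore receive at most $(k-r)u$ units of work. If $Q(t)<\varepsilon u$, all but $\varepsilon u$ of them have left, and so
$$
\sum_{n:\,s_n<u}(S_n\wedge L)\le(k-r+\varepsilon L)u .
$$
These service times are independent of those of the older customers. By (6.2) and the law of large numbers, the last inequality has probability at most $1/2$ when $u_0$ is large. Thus, on $\Omega$,
$$
P\{Q(t)\ge\varepsilon u\mid\mathcal G\}\gtrsim(h(4u)-h(t))^r .
$$
Integrate against $u\,du$ and use (6.3). The omitted small values of $u$ contribute a constant. ∎

### 6.2 Long jobs in service at time $0$

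**Lemma 6.2.** There is a constant $\ell_*\ge1$ such that
$$
P\{\text{at least }r\text{ of the }R_i\text{ exceed }t\}\gtrsim h(\ell_*t)^r .
$$

*Proof.* Work under the Palm measure $P^0$ of the arrivals. There the pairs $(T_n,S_n)$, with $T_n=t_{n+1}-t_n$, are i.i.d.

The *view* of customer $n$ is the list of residual service times at $b_n$ of the earlier customers still in service, padded with zeros to length $k-1$. Let $\zeta_1\ge\dots\ge\zeta_{k-1}$ be the view of customer $0$, and put $\zeta_0=\infty$. This view is independent of $(T_n,S_n)_{n\ge0}$. Write $\theta_q(y)=P^0\{\zeta_q>y\}$. We prove by induction on $q\le k-1$ that, for suitable constants $\ell_q\ge1$,
$$
\theta_q(y)\gtrsim h(\ell_qy)^q,\qquad y\ge1.\tag{6.4}
$$

The case $q=0$ is trivial. Suppose that (6.4) holds for some $q\le k-2$. We have $b_1\le b_0+T_0+\zeta_{k-1}$ and $b_{l+1}\le b_l+T_l+S_l$. Put $\ell=2(1+1/\lambda)$. For each $j\ge1$, Markov's inequality shows that $b_j-b_0\le\zeta_{k-1}+\ell j$ with probability at least $1/2$, conditionally on $S_0$ and the view of customer $0$.

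Let $x_j=2y+\ell j$. Suppose that the last inequality holds and that $S_0>x_j$, $\zeta_q>x_j$ and $\zeta_{k-1}\le y$. Then the view of customer $j$ has at least $q+1$ entries above $y$, and one of them belongs to customer $0$.

Sum the probabilities of this conclusion over $j$, shifting the $j$th term by $j$ customers. A view has fewer than $k$ entries, so the sum is at most $k\theta_{q+1}(y)$. Since $\zeta_{k-1}>y$ implies $\zeta_{q+1}>y$, we obtain
$$
k\,\theta_{q+1}(y)\ge\frac12\sum_{j\ge1}\overline B(x_j)\big(\theta_q(x_j)-\theta_{q+1}(y)\big).
$$
Now $\sum_j\overline B(x_j)\le1$. Therefore
$$
\theta_{q+1}(y)\gtrsim\int_{x_1}^\infty\overline B(\ell_qx)h(\ell_qx)^q\,dx=\frac{h(\ell_qx_1)^{q+1}}{(q+1)\ell_q}.
$$
Since $x_1\le(2+\ell)y$, this proves (6.4).

Finally, attach to customer $0$ the interval $[b_0,\ b_0+(S_0\wedge\zeta_{r-1})-t)$, which may be empty. Attach the corresponding interval to every other customer. At each point of such an interval, at least $r$ residual service times exceed $t$. No point lies in more than $k$ of the intervals. By Campbell's formula, the probability in the lemma is at least
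$$
\frac\lambda kE^0\big((S_0\wedge\zeta_{r-1})-t\big)_+=\frac\lambda k\int_t^\infty\overline B(x)\theta_{r-1}(x)\,dx\gtrsim h(\ell_{r-1}t)^r.\qquad∎
$$

*Proof of Theorem 6.1(i).* On the event in Lemma 6.2, at most $k-r$ servers complete any service in $(0,t]$. Server $i$ completes at most $1+N_i(t)$ services. For large $t$, it follows that $D(t)\le(\lambda-c_0)t$ with conditional probability at least $1/2$. Take an integer $n_0\ge\ell_*$. Then
$$
\Phi_0(t)\lesssim\int_0^{n_0t}u\,(h(u)-h(n_0t))^r\,du+t^2h(n_0t)^r .
$$
Lemma 6.1 bounds the first term, and Lemma 6.2 bounds the second. ∎

### 6.3 The load $\lambda=k-1$

*Proof of Theorem 6.1(ii).* Again work conditionally on $\mathcal G$, on $\Omega$. For $s_n\ge s_0$ we have $\overline B(s_n)\le1/2$, and
$$
\sum_{n:\,s_n\ge s_0}\overline B(s_n)\le E_S\,\alpha(S\vee s_0)\le C .
$$
Hence a customer $n\ge1$ with $s_n\ge s_0$ is the oldest persistent customer with probability at least $c\overline B(s_n)$. These events are disjoint, and the $n$th depends only on $S_1,\dots,S_n$.

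Given the $n$th event, the $\alpha(s_n)$ later customers can use only $k-1=\lambda$ servers before time $t$. Let these servers draw the later service times from independent sequences, with counting processes $N_1,\dots,N_{k-1}$. Then
$$
Q(t)\ge e_n+\beta(s_n),\qquad e_n=\alpha(s_n)-\lambda s_n,\qquad\beta(s)=\sum_{i=1}^{k-1}(s-N_i(s)).
$$
Use the inequality $(e+\beta-K)_+^2\ge\beta_+^2/3-e^2-K^2$ and Lemma A.3. On $\Omega$ they give
$$
E[(Q(t)-K)_+^2\mid\mathcal G]\ge c\sum\overline B(s_n)s_ng(s_n)-C\sum\overline B(s_n)\big(e_n^2+s_n+H(s_n)^2\big),\tag{6.5}
$$
where both sums are over $s_0\le s_n<t$.

By Campbell's formula and Lemma A.1, the mean of the second sum is at most
$$
C\int_{s_0}^t\overline B(s)\big(v(s)+H(s)^2\big)\,ds=o\big(v(t)+H(t)^2\big).
$$
The last relation holds because $\overline B$ is integrable and $v+H^2$ increases to infinity.

The first sum equals $E_S\sum_{s_0\le s_n<S\wedge t}s_ng(s_n)$. For $2s_0\le x\le t$, on $\Omega$, at least $\lambda x/4$ customers have ages in $[x/2,x)$. Also $g(x/2)\ge g(x)/4$. So the first sum is at least $cE[(S\wedge t)^2g(S\wedge t)]-C$. With $S'$ an independent copy of $S$,
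$$
E[(S\wedge t)^2g(S\wedge t)]\ge E[(S\wedge t)^2(S'\wedge t)^2;\ S'\le S]\ge\tfrac12g(t)^2 .
$$
The assertion follows from (6.3) and (6.5). ∎

## 7 The variance of the output and its long-range dependence

We now combine the bounds. By (2.2), (6.1), Theorem 6.1(i) and Chebyshev's inequality,
$$
\Phi_0(t)\lesssim1+\operatorname{Var}D(t).
$$
If $\lambda=k-1$, then $r=2$, and (2.3) gives $H(t)^2\lesssim g(t)^2+\Phi_0(t)$. In this case we also apply Theorem 6.1(ii) and absorb the term $o(H(t)^2)$. By Lemma 2.1, it follows at every load that
$$
\Phi(t)\le C\operatorname{Var}D(t)+o(v(t)).\tag{7.1}
$$

Next, (2.1), Theorem 5.1 and (7.1) give
$$
v(t)\lesssim t+\operatorname{Var}A(t)\lesssim t+\operatorname{Var}D(t)+\Psi(t)\lesssim t+\operatorname{Var}D(t)+o(v(t)).
$$
Thus $v(t)+\Phi(t)\lesssim t+\operatorname{Var}D(t)$. In the other direction,
$$
\operatorname{Var}D(t)\le2\operatorname{Var}A(t)+2\Psi(t)\lesssim v(t)+\Phi(t).
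$$
On bounded ranges of $t\ge1$ these comparisons are trivial. We have proved the following theorem.

**Theorem 7.1 (Main theorem).** Consider the stationary $GI/GI/k$ queue with $ES=1$ and $0<\rho<k$, and let $r=\lfloor k-\rho\rfloor+1$. For $t\ge1$,
$$
\operatorname{Var}D(t)+t\ \asymp\ t\int_0^tE(T-u)_+\,du+
\begin{cases}\displaystyle\int_0^tu\,\big(E(S-u)_+\big)^r\,du,&\rho\ne k-1,\\[3mm]
\displaystyle\Big(\int_0^tE(S-u)_+\,du\Big)^2,&\rho=k-1.\end{cases}
$$
The first term on the right has the order of $\operatorname{Var}A(t)+t$.

Let $\kappa_T=\sup\{p:ET^p<\infty\}$ and $\kappa_S=\sup\{p:ES^p<\infty\}$ be the moment indices.

**Theorem 7.2.** For the same queue, the following statements hold.

(i) The output is long-range dependent if and only if
$$
ET^2=\infty\qquad\text{or}\qquad\limsup_{x\to\infty}x^{1+1/r}P\{S>x\}=\infty .
$$

(ii) The Hurst index of the output is
$$
\max\Big\{\frac12,\ \frac{3-\kappa_T}2,\ 1-\frac{r(\kappa_S-1)}2\Big\}.
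$$

(iii) Suppose $ET^2<\infty$, and let $\sigma^2=\lim_{t\to\infty}\operatorname{Var}A(t)/t=\lambda^3\operatorname{Var}T$. Then $\operatorname{Var}D(t)/t\to\sigma^2$ if and only if $x^{1+1/r}P\{S>x\}\to0$.

*Proof.* Let $1/2\le\gamma<1$. By Lemma 2.1, integration, and the inequality $x\overline B(2x)\le h(x)$,
$$
\Phi(t)=O(t^{2\gamma})\iff h(t)^r=O(t^{2\gamma-2})\iff\overline B(t)=O\big(t^{-1-(2-2\gamma)/r}\big).\tag{7.2}
$$
The same equivalences hold with $o$ in place of $O$, and with $\Phi_0$ in place of $\Phi$.

Similarly, $v(t)=O(t)$ if and only if $ET^2<\infty$. For $\gamma>1/2$, we have $v(t)=O(t^{2\gamma})$ if and only if $P\{T>t\}=O(t^{2\gamma-3})$. A tail is $O(t^{-p})$ when $p$ is below its moment index, and is not when $p$ is above it. Also $\operatorname{Var}D(t)=O(t^2)$ always. Parts (i) and (ii) now follow from Theorem 7.1.

For (iii), put $\Delta=Q(t)-Q(0)$. The family $\{\eta_A^2/t:t\ge1\}$ is uniformly integrable (see Appendix A). Also $P\{|\Delta|>K\}\le2P\{Q(0)>K\}$, which is small uniformly in $t$ when $K$ is large. Since
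$$
|E\eta_A\Delta|\le KE|\eta_A|+\Psi(t)^{1/2}\big(E[\eta_A^2;|\Delta|>K]\big)^{1/2},
$$
we get $E\eta_A\Delta=o(t+\Psi(t))$. Therefore
$$
\operatorname{Var}D(t)=\sigma^2t+\Psi(t)+o(t+\Psi(t)).
$$
So $\operatorname{Var}D(t)/t\to\sigma^2$ exactly when $\Psi(t)=o(t)$.

The tail condition implies $\Psi(t)=o(t)$ by (7.2) and Theorem 5.1. Conversely, suppose $\Psi(t)=o(t)$. Then $\Gamma(n_0t)=o(t)$ by (6.1). By uniform integrability,
$$
t^2P\{|D(t)-\lambda t|\ge c_0t\}\le t^2P\{|\eta_A|\ge c_0t/2\}+4c_0^{-2}\Psi(t)=o(t).
$$
Theorem 6.1(i) gives $\Phi_0(t)=o(t)$, which is the tail condition by (7.2). ∎

## 8 Discussion and examples

### 8.1 Example A: Poisson input and Pareto service times

Let $P\{S>x\}\sim cx^{-\kappa}$ with $\kappa>1$. There are three regimes.

- If $\kappa<1+1/r$, then $\operatorname{Var}D(t)\asymp t^{2-r(\kappa-1)}$ as $t\to\infty$.
- If $\kappa=1+1/r$, then $\operatorname{Var}D(t)=O(t)$, but $\operatorname{Var}D(t)/t$ does not converge to $\lambda$.
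- If $\kappa>1+1/r$, then $\operatorname{Var}D(t)\sim\lambda t$.

In particular, an infinite service variance does not imply long-range dependence, even with one server: take $k=1$ and $\kappa=2$. For any $\kappa>1$, sufficiently many spare servers remove the long-range dependence.

The index $r$ is left-continuous in $\rho$. Thus the output at an integer load has the same Hurst index as at slightly smaller loads.

### 8.2 Example B: the load $k-1$ is exceptional

Take a large $z_1$, and put $z_{j+1}=e^{z_j}$. Let $S$ have mean one and satisfy
$$
\overline B(x)=\sum_jz_j^{2/3}\big(x+z_j^{3/4}\big)^{-2}\quad\text{for all large }x .
$$
Then $h(x)=\sum_jz_j^{2/3}/(x+z_j^{3/4})$ for large $x$. Take $r=2$ and $t=z_j$. The $j$th summand gives the main contribution to both integrals, and
$$
\Phi_0(t)\asymp t^{4/3}\log t,\qquad H(t)^2\asymp t^{4/3}(\log t)^2 .
$$
Hence the two cases of Theorem 7.1 cannot be merged.

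## Appendix A: Collection of auxiliary results

We use the following published results.

*Hardy's inequality* [14, Theorem 330]. For $q>2$,
$$
\int_0^tu\Big(\frac{H(u)}u\Big)^q du\le\Big(\frac q{q-2}\Big)^q\int_0^tu\,h(u)^q\,du.\tag{A.1}
$$

*Burkholder's inequality* [5, Theorem 21.1]. For a martingale $(M_j)$ with $M_0=0$ and differences $\Delta_j$, and for $q\ge2$,
$$
E\sup_j|M_j|^q\le C_q\Big\{E\Big(\sum_jE[\Delta_j^2\mid\text{past}]\Big)^{q/2}+\sum_jE|\Delta_j|^q\Big\}.\tag{A.2}
$$

*Stationary renewal processes* [2, 9]. We have
$$
\operatorname{Var}A(t)+\lambda t=2\lambda\int_0^t\big(1+EN_T(x)-\lambda x\big)\,dx.\tag{A.3}
$$
If $ET^2<\infty$, then $\eta_A/\sqrt t$ has a centred normal limit, possibly degenerate, with variance $\lambda^3\operatorname{Var}T$. Its second moment converges to this variance. Consequently $\eta_A^2/t$ is uniformly integrable.

Let $\sigma_1,\sigma_2,\dots$ be i.i.d. copies of $S$, and let $N(x)=\max\{j\ge0:\sigma_1+\dots+\sigma_j\le x\}$. Define $G(\tau)$ from $N$, and $p(\tau)$, as in Section 4.

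**Lemma A.1.** For $\tau\ge1$ and fixed $c>0$:

(i) $x-1\le EN(x)\le x+CH(\tau)$ for $0\le x\le\tau$;

(ii) $E\sup_{x\le\tau}(N(x)-x)^2\lesssim\tau H(\tau)$;

(iii) $EG(\tau)^2\lesssim\tau H(\tau)$ and $P\{G(\tau)>c\tau\}\lesssim p(\tau)$.

By a change of scale, (i) and (ii) hold for $N_T$, with centring $\lambda x$ and with $H_T$ in place of $H$. Moreover, $\operatorname{Var}A(t)+t\asymp v(t)$.

*Proof.* Let $U=1+EN$. The renewal measure convolved with the equilibrium distribution of $S$ is Lebesgue measure. Hence
$$
U(x)-x=\int_{[0,x]}h(x-y)\,U(dy).
$$
Every unit interval has $U$-mass at most $U(1)$, which proves (i).

The probability of no renewal in $(y,y+L]$ is at most $U(1)\sum_{j\ge0}\overline B(L+j)$. For large $L$, every such interval with $y\ge0$ therefore has $U$-mass at least $1/2$. It follows that $U(x)-x\ge cH(x)-C$. Apply both bounds to the arrivals and use (A.3). Since $H_T$ is concave, this gives $\operatorname{Var}A(t)+t\asymp v(t)$.

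For (ii) and (iii), put
$$
\mu=E(S\wedge\tau)=1-h(\tau),\qquad\nu=N(\tau)+1,\qquad M_j=\sum_{l\le j}(\sigma_l\wedge\tau-\mu),\qquad M^*=\max_{j\le\nu}|M_j| .
$$
For $x\le\tau$ and $j=N(x)$, we have $\mu j+M_j\le x\le\mu(j+1)+M_{j+1}$. Thus $|x-\mu N(x)|\le M^*+1$, and consequently
$$
G(\tau)\le2M^*+2,\qquad\sup_{x\le\tau}|N(x)-x|\le M^*+1+h(\tau)\nu .
$$

The variable $\nu$ is a stopping time, and $E\nu^q\lesssim\tau^q$ for each fixed $q\ge1$. Also $E(S\wedge\tau)^2\le2H(\tau)$ and $E(S\wedge\tau)^6\le30\int_0^\tau u^4h(u)\,du$. By (A.2),
$$
E(M^*)^2\lesssim\tau H(\tau),\qquad E(M^*)^6\lesssim(\tau H(\tau))^3+\tau\int_0^\tau u^4h(u)\,du=\tau^6p(\tau).
$$
Finally, $\tau^2h(\tau)^2\le\tau H(\tau)$ and $\tau H(\tau)\ge1/2$. Markov's inequality finishes the proof. ∎

**Lemma A.2.** For $\varepsilon>0$, the variable $\sup_{s\ge0}\big(A(-s,0]-(\lambda+\varepsilon)s\big)$ has finite moments of all orders.

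*Proof.* It is at most $1$ plus the maximum of a random walk with i.i.d. steps distributed as $1-(\lambda+\varepsilon)T$. These steps are bounded above and have negative mean. Their moment generating function is therefore below $1$ at some positive point, and the maximum has an exponentially bounded tail. ∎

**Lemma A.3.** Let $k\ge2$, and let $\beta(s)=\sum_{i=1}^{k-1}(s-N_i(s))$, where the $N_i$ are independent copies of $N$. For $s\ge2$,
$$
E\beta(s)_+^2\ge c\,s\,g(s)-C\big(s+H(s)^2\big).
$$

*Proof.* Let $(\sigma_l)$ generate $N_1$. Put $j=\lfloor s/2\rfloor$ and $Z=\sum_{l\le j}\big(\sigma_l\wedge s-E(S\wedge s)\big)$. Then $\sum_{l\le j}\sigma_l\ge j+Z-H(s)$.

Condition on $\sigma_1,\dots,\sigma_j$. If their sum exceeds $s$, then $N_1(s)\le s/2$. Otherwise Lemma A.1(i) bounds the conditional mean of $N_1(s)$ by $s-Z+CH(s)$. Applying Lemma A.1(i) to the other $N_i$ as well, we get
$$
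E[\beta(s)\mid\sigma_1,\dots,\sigma_j]\ge\min(Z,s/2)-CH(s).
$$
By Jensen's inequality,
$$
E\beta(s)_+^2\ge\tfrac12E\min(Z_+,s/2)^2-CH(s)^2.\tag{A.4}
$$

Let $V=EZ^2$, so that $sg(s)/4-s\le V\le s^2$. If $V<1$, the lemma is trivial. Otherwise put $\theta=V^{-1/2}\le1$. The summands of $Z$ are centred and at least $-1$, and $e^y\le1+y+y^2$ for $y\le1$. Hence $Ee^{-\theta Z}\le e$, and so $EZ_-^4\lesssim V^2$. Since $EZ_-=EZ_+$, Hölder's inequality gives
$$
EZ_-^2\le(EZ_-)^{2/3}(EZ_-^4)^{1/3}\lesssim(EZ_+^2)^{1/3}V^{2/3}.
$$
As $V=EZ_+^2+EZ_-^2$, it follows that $EZ_+^2\gtrsim V$.

Moreover, $EZ^4\le3V^2+s^2V\le4s^2V$, so $E[Z^2;Z>Ls]\le4V/L^2$. For a large fixed $L$ we obtain $E\min(Z_+,Ls)^2\gtrsim V$. Since $\min(Z_+,s/2)\ge\min(Z_+,Ls)/(2L)$, the lemma follows from (A.4). ∎
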